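# Gauge independent tunneling rate in the abelian Higgs model beyond the derivative expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the next term in the exponent of the tunneling rate to a radiatively induced vacuum of the abelian Higgs model, after the known terms of order $g^{-4}$ and $g^{-2}$. It has been thought to be of order one. We show that it grows as $\frac1{320}\log^5(1/g)$, and determine it in closed form up to an error $O(\log^3(1/g))$. The calculation keeps all orders in derivatives in the one-loop determinant and bounds the remainder, while higher loops are estimated by power counting. The result does not depend on either of the gauge fixing parameters $\xi$ and $v$, and its coefficients are unchanged by nonrenormalisable operators.

## 1 Introduction

For the measured Higgs and top masses the electroweak vacuum appears to be metastable, and the instability is produced by loops [1,2]. In such a situation the semiclassical decay rate [3] has to be extracted from a gauge dependent effective action. Nielsen identities [4] guarantee formally that the rate itself is gauge independent [5], but they do not tell us the size of the successive terms. The standard testing ground for explicit calculations is the abelian Higgs model with $\lambda\sim g^4$.

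For this model Weinberg [6] obtained
$$
\frac{\gamma}{V}=\mathcal A\,e^{-S_B^0-S_B^1},\qquad S_B^0\sim g^{-4},\quad S_B^1\sim g^{-2}, \tag{1}
$$
where $S_B^1$ comes from the $g^6$ potential and the $g^2$ kinetic term. He argued that the remainder of the derivative expansion is of order one, so that $\mathcal A$ depends on $g$ at most through a power. Independence of $S_B^1$ from $\xi$ was shown in [7], and from the dimensionful parameter $v$ in [8], provided $v$ is not small. Lalak, Lewicki and Olszewski [9] verified both for the renormalised one-loop action and included higher dimensional operators. They left open whether the truncation at two derivatives is justified. Recent applications of the Nielsen identities stop at the same order [10].

A second line of work treats the one-loop determinant exactly. Its gauge independence was established in several families of gauges [11–13], and its renormalisation is understood [14], but for a bounce with a massive tail it has been evaluated numerically. The four-derivative terms are known to diverge in the tail, where the vector boson becomes light [6,15,16]. For a scalar field in a thermal theory, Gould and Hirvonen [17] estimated the error coming from the shell in which this happens.

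In this paper we carry the expansion (1) one step further. Let $m$ be the scalar mass in the false vacuum and $\varphi_B$ the bounce, and define the radius $R$ by $g\varphi_B(R)=m$. We show that the gauge, Goldstone and ghost determinants add to the exponent the term
$$
S_B^{\rm tail}=\frac{(mR)^5}{320}+\frac{247\,(mR)^4}{7680}+O\big((mR)^3\big),\qquad mR=\log\frac1g-\frac32\log\log\frac1g+O(1). \tag{2}
$$
This holds for every $\xi>0$ and $v\le0$, including $v=0$. The shell considered in [17] is part of the error in (2), and the two displayed terms come from the volume it encloses. The prefactor in (1) therefore vanishes faster than any power of $g$.

## 2 Abelian Higgs model

We use the Euclidean Lagrangian
$$
\mathcal L=\tfrac14F_{\mu\nu}^2+\tfrac12\big|(\partial_\mu-igA_\mu)(\varphi_1+i\varphi_2)\big|^2+V(\varphi)+\frac1{2\xi}\big(\partial_\mu A_\mu-\eta(r)\varphi_2\big)^2+\mathcal L_{\rm ghost}, \tag{3}
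$$
with $\varphi^2=\varphi_1^2+\varphi_2^2$ and
$$
V=\frac{m^2}2\varphi^2+\frac\lambda{4!}\varphi^4+\frac{\lambda_6}{6}\frac{\varphi^6}{\Lambda^2}+\frac{\lambda_8}{8}\frac{\varphi^8}{\Lambda^4}+\dots
$$
Here $\xi>0$, and $\eta\ge0$ is any bounded function of the distance $r$ from the centre of the bounce. The gauges of [7–9] have $\eta=-gv$, Fermi gauges have $\eta=0$, and background $R_\xi$ gauges have $\eta=\xi g\varphi_B$.

The leading order potential is
$$
V_{g^4}=V+\delta V,\qquad \delta V=\frac{3g^4\varphi^4}{64\pi^2}\Big(\log\frac{g^2\varphi^2}{\bar\mu^2}-\frac56\Big).
$$
We put $V_{g^4}$ in the classical action and treat $-\delta V$ as a one-loop insertion. This is the usual dressing of the scalar masses [6–8], and both pieces are gauge invariant.

We take $g\to0$ with $\bar\mu=g\varphi_*$ and $V_{g^4}=g^4\varphi_*^4\,\mathcal V(\varphi/\varphi_*)$, where $\varphi_*$ is a reference scale and the function $\mathcal V$ is fixed. Thus $m^2$, $\lambda$ and the $\lambda_k$ are of order $g^4$, as in [9]. We assume that $m^2>0$ and that the vacuum $\varphi=0$ decays through a positive, decreasing, $O(4)$ symmetric bounce $\varphi_B$ of $V_{g^4}$. Its action is $S_B^0$.

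From now on $m=1$. Then $\varphi_B=\varphi_*f(r)$ with $f$ independent of $g$, and the vector mass is
$$
M=g\varphi_B=\sqrt s\,f(r),\qquad s=\frac{1}{g^2\mathcal V''(0)},\qquad X\equiv M^2 .
$$
Since $V'_{g^4}/\varphi_B=1+O(f^2\log f)$, the tail of $f$ is a multiple of $K_1(r)/r$ up to exponentially small relative corrections. Hence
$$
u\equiv-\frac{f'}{f}=1+\frac3{2r}+O(r^{-2}), \tag{4}
$$
and by the bounce equation this expansion may be differentiated. The condition $X(R)=1$ gives the expression for $R$ in (2), and in particular $\log s=O(R)$. We also have
$$
|\partial^kX|\le C_kX,\qquad X\ge c\,e^{R-r}\ \ (r\le R),\qquad X\le e^{R-r}\ \ (r\ge R). \tag{5}
$$
Throughout, $c$, $C$ and the constants in $O(\cdot)$ depend on $\mathcal V$ but not on $g$, $\xi$ or $\eta$.

## 3 Gauge fixing independence of the determinant

The fluctuation of $\varphi_1$ decouples at quadratic order and does not enter the gauge condition. For $A_\mu$ and $\chi=\varphi_2$, the bounce equation $V'_{g^4}=\nabla^2\varphi_B$ brings the gauge invariant part of the quadratic action to the form
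$$
S_2=\int d^Dx\,\Big[\tfrac14F_{\mu\nu}^2+\tfrac12M^2\big(A_\mu-\partial_\mu(\chi/M)\big)^2\Big],\qquad D=4-\epsilon .
$$

### 3.1 Partial waves

Put $t=\log r$ and $W=rM$, and denote $\partial_t$ by a dot. For angular momentum $l$ let $\nu=l+\frac D2-1$ and $\kappa=l(l+D-2)$. The number of scalar harmonics is
$$
d_l^{(D)}=\frac{(2l+D-2)\,\Gamma(l+D-2)}{\Gamma(D-1)\,l!}.
$$

Transverse vector harmonics exist for $l\ge1$. They neither mix with $\chi$ nor appear in the gauge condition, and each gives
$$
T_l=\log\frac{\det(-\partial_t^2+\nu^2+W^2)}{\det(-\partial_t^2+\nu^2)} .
$$
Their multiplicity is
$$
d_l^T=\frac{(D-2)\,l(l+D-2)}{(l+1)(l+D-3)}\,d_l^{(D)}=(D-2)\,d_l^{(D)}-d_{l+1}^{(D-2)}, \tag{6}
$$
which equals $2l(l+2)$ in four dimensions, cf. [14].

For the other modes write $A=aY\,dt+b\,dY$ and $\chi=M\zeta Y$, with $Y$ a scalar harmonic. Then
$$
S_2=\frac12\int dt\,r^{D-4}\Big[\kappa(a-\dot b)^2+W^2(a-\dot\zeta)^2+\kappa W^2(\zeta-b)^2\Big].
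$$
A gauge transformation shifts $(a,b,\zeta)$ by $(\dot\theta,\theta,\theta)$. With $N=r^{D/2-1}M$, introduce the invariants $\alpha=r^{D/2-2}(a-\dot b)$ and $\beta=N(\zeta-b)$. In these variables
$$
S_2=\frac12\int dt\,\Big[\kappa\alpha^2+(W\alpha-\mathcal D\beta)^2+\kappa\beta^2\Big],\qquad \mathcal D=N\partial_tN^{-1}. \tag{7}
$$
The operator $\mathcal D$ does not depend on $s$.

### 3.2 Cancellation of $\xi$ and $\eta$

Put $t$ on a finite lattice, with $a$ on the links and $b,\zeta,\theta$ on the sites, vanishing at the ends. This preserves gauge invariance and makes the next steps finite dimensional.

The change of variables $(a,\chi,b)\to(\alpha,\beta,b)$ is triangular. Its Jacobian contains only powers of $r$, and cancels against the false vacuum. The variable $b$ now occurs only in the gauge fixing function, which equals
$$
-(-\nabla^2+\eta M)(bY)+\text{terms linear in }\alpha,\beta .
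$$
The operator $-\nabla^2+\eta M$ is the ghost operator, and it is positive. After a shift of $b$, the Gaussian integral over $b$ gives the inverse of the ghost determinant times a power of $\xi$. The ghosts cancel the first factor and the false vacuum cancels the second. What remains is the integral of $e^{-S_2}$ over $\alpha$ and $\beta$, which contains neither $\xi$ nor $\eta$.

For $l\ge1$ integrate over $\beta$, and use $1-\mathcal D(\mathcal D^\dagger\mathcal D+\kappa)^{-1}\mathcal D^\dagger=\kappa(\mathcal D\mathcal D^\dagger+\kappa)^{-1}$. Up to a background independent power of $\kappa$, the determinant of (7) is
$$
\det(\mathcal D^\dagger\mathcal D+\kappa)\;e^{L_l},\qquad L_l=\log\frac{\det(\mathcal D\mathcal D^\dagger+\kappa+W^2)}{\det(\mathcal D\mathcal D^\dagger+\kappa)} . \tag{8}
$$
In the continuum
$$
\mathcal D^\dagger\mathcal D+\kappa=-\partial_t^2+\nu^2+r^2\frac{\nabla^2f}{f},\qquad \mathcal D\mathcal D^\dagger+\kappa=-\partial_t^2+\nu^2+r^2U,
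$$
where
$$
U=u^2+u'-(D-3)\frac ur,\qquad U\big|_{D=4}=1+\frac2r+O(r^{-2}). \tag{9}
$$
The function $U$ is smooth, bounded and independent of $g$. The first factor in (8) is the Goldstone determinant of the ungauged model.

For $l=0$ there is no angular component, and we define $b$ by $a=\dot b$, with $b$ and $\theta$ vanishing at the outer end only. The same argument leaves $\frac12\int(\mathcal D\beta)^2$, the Goldstone $s$-wave of the ungauged model. Its zero mode is the global phase of the bounce. We extract this phase before fixing the gauge, by a condition on the invariant $\beta$, so it gives the same factor $2\pi$ and the same Jacobian as in the ungauged model.

In every gauge (3), the one-loop rate is therefore
$$
\frac\gamma V=\mathcal A_0\exp\Big(-S_B^0+\int\delta V-\Gamma_A-S_{\rm ct}\Big),\qquad \Gamma_A=\frac12\sum_{l\ge1}\big(d_l^TT_l+d_l^{(D)}L_l\big). \tag{10}
$$
Here $S_{\rm ct}$ is the counterterm action, and $\mathcal A_0$ is the Callan–Coleman prefactor of the ungauged $O(2)$ model with potential $V_{g^4}$.

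For Fermi gauges this cancellation is the result of Endo, Moroi, Nojiri and Shoji [12], and the radial equation behind $L_l$ is equivalent to their Eq. (3.27). We will need the factorised form (8), in which $s$ enters only through the positive potential $W^2$.

### 3.3 Reduction to scalar determinants

The operators in $T_l$ and $L_l$ are the radial parts of Schrödinger operators on $\mathbb R^D$. Define
$$
Q_Z=\frac12\log\frac{\det(-\nabla^2+Z+X)}{\det(-\nabla^2+Z)},\qquad Z=0\ \text{ or }\ Z=U .
$$
The right hand side of (6) vanishes at $l=0$, so
$$
\Gamma_A=(D-2)\,Q_0+Q_U-E,\qquad E=\frac12L_0+\frac12\sum_{l\ge0}d_{l+1}^{(D-2)}\,T_l . \tag{11}
$$

## 4 Quantum corrections at small coupling

### 4.1 Separating the local terms

We use the proper time representation of $Q_Z$. Let $(4\pi\tau)^{-D/2}\Phi$ and $(4\pi\tau)^{-D/2}\Psi$ be the diagonal heat kernels of $-\nabla^2+Z+X$ and $-\nabla^2+Z$. At fixed $y=\tau X(x)$ one has $\Phi=\Phi_0+\tau\Phi_1+\tau^2\Phi_2+\dots$, with
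$$
\Phi_0=e^{-y},\qquad \Phi_1=e^{-y}\Big(-Z-\frac{y\,\nabla^2X}{6X}+\frac{y^2(\partial X)^2}{12X^2}\Big).
$$
The function $\Phi_2$ is $e^{-y}$ times a polynomial in $y$, in the ratios $\partial^kX/X$, and in $Z$ and its derivatives. At $y=0$ it equals $a_2=\frac12Z^2-\frac16\nabla^2Z$.

Let $V_D(X)=-\frac12(4\pi)^{-D/2}\,\Gamma(-\frac D2)X^{D/2}$ be the one-loop potential of a single scalar. Integrating the $\Phi_0$ and $\Phi_1$ terms in dimensional regularisation gives the exact decomposition
$$
Q_Z=\int d^Dx\Big[V_D+ZV_D'+\tfrac1{12}V_D'''\,(\partial X)^2\Big]+\int d^4x\,\rho_Z, \tag{12}
$$
$$
\rho_Z=-\frac1{32\pi^2}\int_0^\infty\frac{d\tau}{\tau^3}\Big[\Phi-\Phi_0-\tau\Phi_1-(\Psi-1+\tau Z)\Big]. \tag{13}
$$
The density $\rho_Z$ is finite, so we have set $D=4$ in it.

The last term of (11) behaves like a determinant in two fewer dimensions. We show in Appendix B that
$$
E=\int d^{D-2}x\;V_{D-2}(X)+O(R^2). \tag{14}
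$$

### 4.2 Potential, kinetic term and counterterms

We have $V_{D-2}=-4\pi V_D'$, and the areas of the unit spheres in $\mathbb R^{D-2}$ and $\mathbb R^D$ are in the ratio $(D-2)/2\pi$. The integral in (14) is therefore $-\int d^Dx\,2(D-2)r^{-2}V_D'$. Moreover $V_D'\propto M^{D-2}$, and
$$
r^{D-1}M^{D-2}\Big[U+\frac{2(D-2)}{r^2}-(D-1)u^2\Big]=\frac d{dr}\Big[r^{D-1}M^{D-2}\Big(u+\frac2r\Big)\Big].
$$
The right hand side integrates to zero. The local terms in (11) thus combine into
$$
(D-1)\int d^Dx\Big[V_D+u^2V_D'+\tfrac1{12}V_D'''(\partial X)^2\Big]
=\int\Big[\delta V+\tfrac12K_{g^2}(\partial\varphi_B)^2-\frac{3M^4+6(\partial M)^2}{32\pi^2\epsilon}\Big], \tag{15}
$$
with
$$
K_{g^2}=\frac{3g^2}{16\pi^2}\log\frac{g^2\varphi_B^2}{\bar\mu^2}.
$$

The pole is cancelled by the gauge independent parts of the counterterms of [9], namely $Z_\varphi-1=3g^2/(8\pi^2\epsilon)$ and $\lambda(Z_\lambda-1)=9g^4/(4\pi^2\epsilon)$. Their gauge dependent parts amount to the substitution $\varphi_1\to\varphi_1-g^2(\xi\varphi_1+2v)/(16\pi^2\epsilon)$, under which the action of the bounce is stationary.

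The term $\delta V$ cancels the insertion in (10). The kinetic term is exactly the one-loop $S_B^1$ found in [9]. Everything beyond that order is contained in $\int(2\rho_0+\rho_U)$, up to the error in (14).

### 4.3 The contribution of the tail

Appendix A shows that two simplifications change $\int\rho_Z$ only by $O(R^3)$. We may drop the region $r>R$, and for $r<R$ we may replace $\Phi-\Phi_0-\tau\Phi_1$ by $\tau^2\Phi_2$. Since $\int_0^\infty(e^{-\tau}-e^{-\tau X})\,d\tau/\tau=\log X$, this gives
$$
\int d^4x\,\rho_Z=\frac1{32\pi^2}\int_{r<R}d^4x\,\big[a_2\log X-I-J\big]+O(R^3), \tag{16}
$$
where
$$
I=\int_0^\infty\frac{dy}y\big[\Phi_2-a_2e^{-y}\big],\qquad J=\int_0^\infty\frac{d\tau}\tau\Big[a_2e^{-\tau}-\frac{\Psi-1+\tau Z}{\tau^2}\Big].
$$

Both $I$ and $J$ are bounded functions of $r$, independent of $s$. They approach their limits at large $r$ with an error $O(1/r)$, which contributes $O(R^3)$ to (16). For $I$ this follows from (4) and (9), and for $J$ it is shown in Appendix A. It is therefore enough to evaluate them for the planar profile $X\propto e^{-2x_1}$ and a constant $Z=Z_\infty\in\{0,1\}$.

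In one dimension, at $Z=0$, the diagonal heat kernel obeys the Gel'fand–Dikii equation $K'''=4(X+\partial_\tau)K'+2X'K$. Writing $\Phi_n=\sum_kc_{n,k}y^k$, we obtain for the exponential profile
$$
k^3c_{n-1,k}=k\big(k+n-\tfrac12\big)c_{n,k}+\big(k-\tfrac12\big)c_{n,k-1},\qquad c_{n,0}=\delta_{n0}.
$$
A constant $Z$ multiplies the kernel by $e^{-\tau Z_\infty}$. The solution is
$$
\Phi_2=e^{-y}\Big[\frac{Z_\infty^2}2+Z_\infty\Big(\frac{2y}3-\frac{y^2}3\Big)-\frac{4y}{15}+\frac{14y^2}{15}-\frac{22y^3}{45}+\frac{y^4}{18}\Big],
$$
and hence
$$
I\to\frac{Z_\infty}3-\frac4{15}+\frac{14}{15}-\frac{44}{45}+\frac13=\frac{Z_\infty}{3}+\frac1{45}.
$$

For $Z=0$ we have $a_2=J=0$. For $Z=U$, Eq. (9) gives $a_2=\frac12+\frac2r+O(r^{-2})$, and $\Psi\to e^{-\tau}$ gives
$$
J\to\lim_{z\to0^+}\Big[\tfrac12\Gamma(z)-\Gamma(z-2)\Big]=-\frac34 .
$$
The constants in $2\rho_0+\rho_U$ add up to $\frac34-\frac13-\frac3{45}=\frac7{20}$.

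By (4), $\log X=2(R-r)+3\log(R/r)+O(1/r)$ for $r<R$. Therefore
$$
\begin{aligned}
S_B^{\rm tail}&=\frac1{16}\int_0^Rdr\,r^3\Big[\Big(\frac12+\frac2r\Big)\log X+\frac7{20}\Big]+O(R^3)\\
&=\frac1{16}\Big[\frac{R^5}{20}+\Big(\frac3{32}+\frac13+\frac7{80}\Big)R^4\Big]+O(R^3)
=\frac{R^5}{320}+\frac{247}{7680}R^4+O(R^3).
\end{aligned}\tag{17}
$$
This proves (2). To the same accuracy $\frac2r\log X$ may be replaced by $\frac43$. Restoring $m$, we get
$$
S_B^{\rm tail}=\frac{m^4}{64\pi^2}\int_{g\varphi_B>m}d^4x\,\Big[\log\frac{g^2\varphi_B^2}{m^2}+\frac{101}{30}\Big]+O\big((mR)^3\big). \tag{18}
$$

The logarithm has a simple origin. In the false vacuum $\varphi_2$ is a particle of mass $m$, whose zero point energy contains $m^4\log m^2/64\pi^2$. Wherever $g\varphi_B>m$ it becomes the longitudinal polarisation of the vector, and the vector mass replaces $m$ in the logarithm. This happens in a region of volume $\sim\log^4(1/g)$, far larger than the core of the bounce.

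### 4.4 A check in the background Feynman gauge

The constant in (18) can be checked without partial waves. For $\xi=1$ and $\eta=M$ the ghost operator is $-\nabla^2+X$, and the operator acting on $(A_\mu,\chi)$ is $-\nabla^2+X+\mathsf U$. In the tail the nonzero entries of $\mathsf U$ are $\mathsf U_{\chi\chi}=1$ and $\mathsf U_{r\chi}=\mathsf U_{\chi r}\simeq-2M$.

In units of $1/32\pi^2$, the coefficient of $\log X$ is now $\frac12$, with no $1/r$ correction. The constant has three parts.

- Without mixing, five bosons and two ghosts give $\frac7{20}$, as above.
- Mixing in the one-loop potential gives ${\rm tr}\,\mathsf U^3/6X-{\rm tr}\,\mathsf U^4/24X^2\to2-\frac43$.
- The gradient term $-\frac16\nabla^2X\log X-(\partial X)^2/12X$, evaluated on the eigenvalues $X\pm2M$, gives an extra $\frac13$ for each sign.

The sum is $\frac7{20}+\frac43=\frac{101}{60}$, in agreement with (18).

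## 5 Prefactor and higher loops

The determinants in $\mathcal A_0$ involve only the fixed profile $f$. After minimal subtraction they depend on $g$ only through a power of $\bar\mu/m\propto1/g$. The Jacobians of the translations and of the phase are proportional to $g^{-8}$ and $g^{-2}$. Thus $\log(\mathcal A_0/m^4)=O(\log(1/g))$, and (10), (15) and (17) give
$$
\boxed{\;\frac\gamma V=m^4\exp\Big[-S_B^0-S_B^1-\frac{(mR)^5}{320}-\frac{247\,(mR)^4}{7680}+O\big(\log^3(1/g)\big)\Big]\;} \tag{19}
$$
with $S_B^1=\frac12\int K_{g^2}(\partial\varphi_B)^2$. This is established for the one-loop rate around the resummed bounce, in every gauge (3) and with no truncation in derivatives.

For higher loops we rely on the power counting of [6,7], and we do not prove a bound. A term with $n$ loops and $2k$ derivatives has a density of order $g^{2(n-1)}M^{4-2k}m^{2k}$, with at most $n$ logarithms. It contributes $g^{2(n+k-3)}\int d^4x\,f^{4-2k}$ to the exponent, with the integral cut off at $r\sim R$. For $n\ge2$ there are three cases.

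- The two-loop potential, $(n,k)=(2,0)$, is of order $g^{-2}$. It is the known two-loop part of $S_B^1$ [6,7].
- The terms $(2,1)$ and $(3,0)$ are of order $g^0$. Their integrals converge in the core, so they are $O(\log^3(1/g))$.
- All others carry a positive power of $g$, which outweighs the powers of $R$ from the tail.

By this counting (19) also holds for the full rate, once the two-loop potential is included in $S_B^1$.

## 6 Nonrenormalisable interactions and the electroweak group

The derivation used only the fixed shape of $f$ and its tail (4). The couplings $\lambda_6,\lambda_8,\dots$ change the amplitude of the tail, and with it $R$. They do not change the coefficients $1/320$ and $247/7680$. For the same reason (17) applies to a tree level barrier of fixed shape in the limit $g\varphi_B(0)/m\to\infty$.

For an $SU(2)\times U(1)$ doublet with a bounce along a fixed direction, the quadratic action splits into three abelian sectors [14]. Their couplings are $g_a=g_2/2$, $g_2/2$ and $\sqrt{g_1^2+g_2^2}/2$. If the false vacuum is symmetric and $m^2>0$, the gauge sector contributes the sum of three terms (2), with radii defined by $g_a\varphi_B(R_a)=m$. Fermion determinants are not included in this statement.

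The physical electroweak vacuum is a different case, because its bounce is close to the Fubini profile $f=1/(1+r^2)$. For that profile $U$ vanishes identically, so $L_l=T_l$. There is no exponential tail, (2) does not apply, and the determinants are known in closed form [2,14].

## 7 Summary

We have extended the gauge independent expansion of the tunneling rate in the abelian Higgs model beyond the order reached in [7–9]. We reduced the gauge, Goldstone and ghost determinants to scalar determinants containing neither $\xi$ nor $v$, and expanded these at small $g$ with a bounded remainder. The first two orders reproduce the known potential and kinetic term, which justifies the two-derivative truncation at those orders. The next term grows as $\frac1{320}\log^5(1/g)$, and its closed form (2) is unaffected by higher dimensional operators.

The result is asymptotic. Its coefficients are small, so at moderate couplings the $O((mR)^3)$ term, which we bounded but did not compute, may be numerically comparable.

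## Appendix A: Heat kernel estimates

The Feynman–Kac formula [18] gives $\Phi=\langle e^{-\tau\bar Z-\tau\bar X}\rangle$ and $\Psi=\langle e^{-\tau\bar Z}\rangle$. A bar denotes the average along the path $x+hB$, where $h=\sqrt\tau$ and $B$ is a Brownian bridge of unit duration. Its maximum $\|B\|$ has Gaussian tails.

**Times $\tau\le1$.** Put $P=\bar X/X(x)$ and $G(h,y)=\langle e^{-h^2\bar Z-yP}\rangle$. Then $\Phi=G(h,\tau X)$ and $\Psi=G(h,0)$. The symmetry $B\to-B$ makes $G$ even in $h$, and the $\Phi_n$ are its Taylor coefficients.

By (5), $e^{-C\|B\|}\le P\le e^{C\|B\|}$ and $|\partial_h^kP|\le C\|B\|^kP$. The derivatives of $Z$ are bounded. The $k$-th derivative in $h$ of the integrand is therefore at most $C(1+\|B\|)^k(1+yP)^ke^{-yP}$. Averaging gives $|\partial_h^kG|\le C(1+y)^{-2}$, and in the same way $|\partial_y\partial_h^kG|\le C$. Taylor's theorem then gives
$$
|\Phi-\Phi_0-\tau\Phi_1-\tau^2\Phi_2|\le\frac{C\tau^3}{(1+\tau X)^2},\qquad
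|\Phi-\Phi_0-\tau\Phi_1-(\Psi-1+\tau Z)|\le C\tau^3X .
$$
We use the first bound for $r<R$, where it contributes at most $C/X$ to (13), and the second for $r>R$, where it contributes at most $CX$. By (5), both integrate to $O(R^3)$.

**Times $\tau\ge1$, local terms.** For $r<R$ we have $|\Phi_n|\le Ce^{-\tau X/2}$, which again contributes at most $C/X$. For $r>R$ we have $|\Phi_0-1|+\tau|\Phi_1+Z|\le C\tau\min(1,\tau X)$, which contributes at most $CX(1+|\log X|)$. Both integrate to $O(R^3)$.

**Times $\tau\ge1$, exact kernels.** It remains to bound $\Phi$ for $r<R$ and $\Psi-\Phi$ for $r>R$. Both have the form $\langle e^{-\tau\bar Z}H\rangle$ with $0\le H\le1$, where $H=e^{-\tau\bar X}$ inside and $H=1-e^{-\tau\bar X}$ outside.

Let $\delta=|r-R|$. Separating the paths that stay within $\delta/2$ of $x$, and using (5), we find
$$
\langle H\rangle\le Ce^{-c\delta^2/\tau}+
\begin{cases}\exp(-c\tau e^{\delta/2}),&r<R,\\ \min(1,\tau e^{-\delta/2}),&r>R.\end{cases}
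$$
For any fixed $q\ge1$ it follows that
$$
\int d^4x\,\langle H\rangle^{1/q}\le C_q\big(R^3\sqrt\tau+\tau^2\big). \tag{20}
$$

For $Z=0$ we take $q=1$. Integration against $d\tau/\tau^3$ over $1\le\tau\le s$ gives $O(R^3+\log s)=O(R^3)$. For $\tau>s$ we use $H\le1$ inside and $H\le\tau\bar X$ outside. Then $\int d^4x\,\langle H\rangle\le C(R^4+\tau s)$, which contributes $O(1)$.

For $Z=U$, the operator $-\nabla^2+U$ has a spectral gap. Its radial parts are built from $\mathcal D\mathcal D^\dagger+\kappa\ge0$, and its essential spectrum starts at $1$ by (9). A zero mode would have $l=0$ and be annihilated by $\mathcal D^\dagger$, but the only such function is $1/N$, which is not normalisable.

Since $U$ is bounded, $-\nabla^2+pU$ also has a gap for some $p>1$. Hence $\langle e^{-p\tau\bar U}\rangle\le Ce^{-c\tau}$. Hölder's inequality with $1/p+1/q=1$ gives $\langle e^{-\tau\bar U}H\rangle\le Ce^{-c\tau}\langle H\rangle^{1/q}$. By (20) this contributes $O(R^3)$, which completes the proof of (16).

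**The limit of $J$.** Interpolate by $U_\sigma=1+\sigma(U-1)$ with $0\le\sigma\le1$. The operators $-\nabla^2+U_\sigma$ are convex combinations of operators with a gap, so they have a common gap. A derivative in $\sigma$ inserts a factor $U-1$, or one of its derivatives, on the path. By (9) this factor is at most $C(1+h\|B\|)/(1+r)$. The Taylor bound for $\tau\le1$ and the Hölder bound for $\tau\ge1$ then give $|\partial_\sigma J|\le C/(1+r)$. Thus $J=-\frac34+O(1/(1+r))$.

## Appendix B: Radial estimates

We have $|\dot W/W|=|1-ru|\le C(1+r)$. For large $s$ the set $W\ge1$ is an interval $[t_-,t_+]$, with $t_-=-\frac12\log s+O(1)$ and $e^{t_+}=R+O(\log R)$. To its left $W$ decays exponentially in $t$, and to its right exponentially in $r$. Consequently
$$
\int dt\,(1+r)^2\min(1,W)=O(R^2). \tag{21}
$$

**The determinants $T_l$.** Let $\omega=\sqrt{\nu^2+W^2}$, and let $\psi$ solve $\ddot\psi=\omega^2\psi$ with $\psi\sim e^{\nu t}$ as $t\to-\infty$. The Gel'fand–Yaglom formula gives $T_l=\int(\dot\psi/\psi-\nu)\,dt$. Write $\dot\psi/\psi=\omega e^z$. Then $z$ vanishes at both ends and
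$$
\dot z+2\omega\sinh z=-\dot\omega/\omega .
$$
Integrating this equation gives $\int\omega\sinh z=0$. Multiplying it by $\sinh z$, integrating, and using the Cauchy–Schwarz inequality gives $\int\omega\sinh^2z\le\frac14\int\dot\omega^2/\omega^3$. Since $0\le\cosh z-1\le\frac12\sinh^2z$, we obtain
$$
0\le T_l-\int(\omega-\nu)\,dt\le\frac18\int\frac{\dot\omega^2}{\omega^3}\,dt .
$$
At $D=4$ the sum in $E$ runs over $\nu=1,2,\dots$ with unit weight, and $\sum_\nu\dot\omega^2/\omega^3\le C(\dot W/W)^2\min(1,W^4)$. By (21), replacing $T_l$ by $\int(\omega-\nu)\,dt$ changes $E$ by $O(R^2)$.

**The sum over $l$.** In $D$ dimensions $\frac12d_{l+1}^{(D-2)}=\nu^{-\epsilon}\big(1+O(\epsilon/\nu^2)\big)/\Gamma(1-\epsilon)$. If the sum is replaced by an integral, one gets exactly
$$
\int dt\int_0^\infty\frac{\nu^{-\epsilon}d\nu}{\Gamma(1-\epsilon)}\,(\omega-\nu)=\int d^{D-2}x\,V_{D-2}(X).
$$
To see this, integrate over the radial component of the loop momentum in $V_{D-2}$ and call the length of the tangential component $\nu/r$.

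The difference between the sum and the integral is finite at $\epsilon=0$. As a function of $\nu$, the quantity $\omega-\nu$ is convex and decreasing, with value $W$ and slope $-1$ at the origin. By the trapezoidal rule the difference is $-\frac12W+O(\min(1,W))$. Using (21) again,
$$
E=\int d^{D-2}x\,V_{D-2}(X)+\frac12\Big(L_0-\int W\,dt\Big)+O(R^2). \tag{22}
$$

**The determinant $L_0$.** At $D=4$ we have $N=W$. Let $\ddot p=W^2p$ with $p(-\infty)=1$. Then $\dot p/W$ is annihilated by $\mathcal D\mathcal D^\dagger+W^2$. The solution for $\mathcal D\mathcal D^\dagger$ with the same behaviour at $-\infty$ is $W^{-1}\int_{-\infty}^tW^2$. Hence
$$
e^{L_0}=\dot p(\infty)\Big/\int W^2dt,
$$
and the logarithm of the denominator is $O(R)$.

Both $p$ and $\dot p$ are positive. The combination $w=Wp+\dot p$ obeys $\dot w=Ww+\dot Wp$, so $|\dot w/w-W|\le|\dot W/W|$. Therefore
$$
\log\frac{w(t_+)}{w(t_-)}=\int W\,dt+O(R).
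$$
Outside $[t_-,t_+]$, Gronwall's inequality gives $1\le w(t_-)\le C$ and $\dot p(\infty)\le Cw(t_+)$. In the other direction,
$$
\dot p(\infty)\ge\dot p(t_+)+p(t_+)\int_{t_+}^\infty W^2dt\ge c\,w(t_+)/R .
$$
Thus $L_0=\int W\,dt+O(R)$, and (22) becomes (14).
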